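\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\clO}{\overline{\Omega}}

\begin{document}
\title{The Denjoy--Wolff property of convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

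\begin{abstract}
We ask for which bounded convex domains in $\C^d$ the iterates of every holomorphic self-map without fixed points converge to a boundary point. No smoothness is assumed. We prove convergence whenever each complex line that misses the domain meets its closure in at most one point. This removes the smoothness hypothesis from a theorem of Abate and Raissy. In $\C^2$ we answer the question completely, by a Dini condition on the slices parallel to the complex tangential segments in the boundary. As an application, we construct a smoothly bounded convex domain in $\C^2$ that has the Denjoy--Wolff property but is not visible. This disproves two conjectures of Bracci and \"Okten.
\end{abstract}

\maketitle

\section{Introduction}

A bounded convex domain $\Omega\subset\C^d$ has the \emph{Denjoy--Wolff property} if the iterates of each holomorphic self-map without fixed points converge, locally uniformly, to a constant in $\partial\Omega$. The disc has this property by the classical theorem of Denjoy and Wolff. It was established for the ball by Herv\'e \cite{Herve}, for strongly convex domains by Abate \cite{Abate88}, and for strictly convex domains by Budzy\'nska \cite{Bud}. Abate and Raissy \cite{AR} proved it for convex domains with $C^2$ boundary that are strictly $\C$-linearly convex, and they conjectured that the smoothness is superfluous. It also holds for convex domains that are Gromov hyperbolic \cite{BGZ}. On the other hand, Bracci and \"Okten \cite{BO-failure} found smooth convex domains without analytic discs in the boundary for which it fails.

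A second line of work derives the property from the behavior of Kobayashi geodesics. A domain is \emph{visible} if the geodesics that join points near two distinct boundary points must pass through a fixed compact set. Visibility was introduced by Bharali and Zimmer \cite{BZ}, and it implies the Denjoy--Wolff property \cite{BM}. Bracci, Nikolov, and Thomas \cite{BNT} proved that strictly $\C$-linearly convex domains with Dini-smooth boundary are visible; see also Zimmer \cite{Zimmer}. Planar domains with the Denjoy--Wolff property are studied in \cite{BB,RS}. Bracci and \"Okten \cite{BO-failure,BO-survey} conjectured that a bounded convex domain has the Denjoy--Wolff property if and only if it is visible. In \cite{BO-survey} they also conjectured that, in the absence of analytic discs in the boundary, the property holds if and only if each horosphere touches the boundary at a single point.

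We start from the scheme that Belinschi and Shamovich \cite[Sections 4 and 6]{BS} use for noncommutative maps, following \cite{Abate88,AR}. The fixed points of strict contractions approximating the map produce invariant horospheres, and a simple boundary forces the limits of the iterates to be constant. Sections \ref{sec:kob} and \ref{sec:horo} set this up and add one ingredient. Horospheres are convex, and they are also superlevel sets of an infimum of positive pluriharmonic functions. Used together, these two facts confine deep horospheres to thin neighborhoods of complex tangential directions.

Call a complex line $L$ \emph{critical} if $L\cap\Omega=\emptyset$ and $L\cap\partial\Omega$ contains more than one point. As in \cite{BO-survey}, we say that $\Omega$ is \emph{strictly $\C$-linearly convex} if it has no critical lines. Section \ref{sec:dw} begins with the following result.

\begin{thmA}[Theorem \ref{thm:strict}]
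Every bounded convex domain in $\C^d$ that is strictly $\C$-linearly convex has the Denjoy--Wolff property and is visible.
\end{thmA}

The definition of strict $\C$-linear convexity in \cite{AR} agrees with ours for $C^1$ domains, but it is weaker at corners. Example \ref{ex:corner} shows that the weaker condition does not suffice. The conjecture of Abate and Raissy is thus settled under both readings.

Fix $o\in\Omega$. For a critical line $L$, let $r_L(\eps)$ be the radius of the largest round disc contained in the intersection of $\Omega$ with the parallel line $(1-\eps)L+\eps o$. The rest of Section \ref{sec:dw} and Section \ref{sec:discs} prove our main theorem.

\begin{thmB}[Theorem \ref{thm:main}]
A bounded convex domain in $\C^2$ has the Denjoy--Wolff property if and only if
\begin{equation}\label{eq:dini}
\int_0^1 r_L(\eps)\,\frac{d\eps}{\eps}<\infty\quad\text{for every critical line }L.
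\end{equation}
\end{thmB}

Condition \eqref{eq:dini} is necessary in every dimension, but we do not obtain a characterization for $d\ge3$. It resembles the integral in the Goldilocks condition of \cite{BZ}, and the model domains of \cite[Section 5]{BNT} and \cite{BO-failure} are its closest precursors. The difference is that \eqref{eq:dini} is imposed on one line at a time, with no uniformity. In Section \ref{sec:examples} we exploit this difference.

\begin{thmC}[Theorem \ref{thm:example}]
There is a bounded convex domain in $\C^2$ with $C^\infty$ boundary that has the Denjoy--Wolff property and is not visible.
\end{thmC}

The same domain disproves the conjecture on horospheres. All of its geodesic rays converge, which answers a further question of \cite{BO-survey}.

\section{Convex domains and the Kobayashi distance}\label{sec:kob}

Throughout, $\Omega\subset\C^d$ is a bounded convex domain, $o\in\Omega$ is a base point, and $\HH$ is the upper half-plane. We often use that $tx+(1-t)q\in\Omega$ for $x\in\Omega$, $q\in\clO$, and $0<t\le1$. The Kobayashi distance $k$ and the Kobayashi metric $\kappa$ are normalized so that
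\begin{equation}\label{eq:kH}
k_\HH(\zeta,\zeta')=\log\frac{\bigl(|\zeta-\overline{\zeta'}|+|\zeta-\zeta'|\bigr)^2}{4\im\zeta\,\im\zeta'}\ \ge\ \Bigl|\log\frac{\im\zeta}{\im\zeta'}\Bigr|.
\end{equation}
Geodesics and $1$-Lipschitz paths refer to $k$, while limits and closures are Euclidean. We write $\delta(z;X)$ for the radius of the largest disc centered at $z$ in $\Omega\cap(z+\C X)$, and $f^n$ for the $n$th iterate of $f$.

We use the following known results. For (i) and (ii) see \cite{Lempert,JP}, for (iii) see \cite{Graham}, and (iv) is \cite[Theorem 2.4.20]{Abate-book}.

\begin{thm}\label{thm:known}
\begin{enumerate}
\item[(i)] Closed $k$-balls are compact, and $k$ is the integrated form of $\kappa$.
\item[(ii)] For distinct $x,z\in\Omega$ there are holomorphic maps $\varphi\colon\HH\to\Omega$ and $F\colon\Omega\to\HH$ with $F\circ\varphi=\mathrm{id}$, $\varphi(i)=x$, and $\varphi(ie^{k(x,z)})=z$.
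\item[(iii)] For $X\neq0$ we have $|X|/\delta(z;X)\le\kappa(z;X)\le2|X|/\delta(z;X)$.
\item[(iv)] If $f\colon\Omega\to\Omega$ is holomorphic and has no fixed points, then every orbit of $f$ eventually leaves every compact subset of $\Omega$.
\end{enumerate}
\end{thm}

A map $\varphi$ as in (ii) is an isometry, called a complex geodesic. Taking convex combinations of such discs gives the well-known inequality
\begin{equation}\label{eq:convex}
k\bigl((1-t)x+tx',(1-t)z+tz'\bigr)\le\max\{k(x,z),k(x',z')\},\qquad0\le t\le1.
\end{equation}

\begin{lem}\label{lem:elementary}
There is a constant $A>0$, depending on $\Omega$ and $o$, such that:
\begin{enumerate}
\item[(i)] $k(o,(1-t)q+to)\le A\log(1/t)$ for $q\in\clO$ and $0<t\le1$.
\item[(ii)] If $\ell$ is real affine and positive on $\Omega$, then $k(o,z)\ge\log(\ell(o)/\ell(z))$.
\item[(iii)] If $0<\eps<e^{-k(o,z)}$, then $z=(1-\eps)z'+\eps o$ for some $z'\in\Omega$.
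\end{enumerate}
\end{lem}
\begin{proof}
The point $(1-s)q+so$ is at distance at least $s\operatorname{dist}(o,\partial\Omega)$ from $\partial\Omega$. Integrating Theorem \ref{thm:known}(iii) over $t\le s\le1$ gives (i). Since $\ell$ is the imaginary part of a complex affine map $\Omega\to\HH$, (ii) follows from \eqref{eq:kH}. If the point $z'$ in (iii) were outside $\Omega$, some $\ell$ as in (ii) would satisfy $\ell(z')\le0$. Then $\ell(z)\le\eps\ell(o)$, contradicting (ii).
\end{proof}

We say that $\Omega$ has \emph{simple boundary} if $\partial\Omega$ contains no open disc of a complex line. A line that contains such a disc is critical, since otherwise the center of the disc would lie in $\Omega$.

\begin{lem}\label{lem:simple}
Let $\Omega$ have simple boundary. If $x_j$ leaves every compact subset of $\Omega$ and $k(x_j,x_j')$ is bounded, then $|x_j-x_j'|\to0$.
\end{lem}
\begin{proof}
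We have $\sup_X\delta(z;X)\to0$ as $z\to\partial\Omega$. Otherwise, a limit of discs would be a disc in $\clO$ centered on $\partial\Omega$, and such a disc lies in $\partial\Omega$ by convexity. The geodesics from $x_j$ to $x_j'$ have bounded length and leave every compact set. By Theorem \ref{thm:known}(iii), their Euclidean lengths tend to zero.
\end{proof}

\begin{defn}
The domain $\Omega$ is \emph{visible} if for every $\eta>0$ there is a compact subset of $\Omega$ that meets every geodesic segment whose endpoints $x,x'$ satisfy $|x-x'|\ge\eta$. An \emph{almost geodesic ray} is a $1$-Lipschitz path $\sigma\colon[0,\infty)\to\Omega$ such that $k(o,\sigma(s))\ge s-C$ for some constant $C$ and all $s$.
\end{defn}

By compactness of $\clO$, this notion of visibility is equivalent to the one in \cite{BO-survey}.

\section{Horospheres in convex domains}\label{sec:horo}

For $z\in\Omega$ put $h_z=k(\cdot,z)-k(o,z)$. These functions are $1$-Lipschitz and vanish at $o$, so they form a normal family.

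\begin{defn}
A \emph{horofunction} is a locally uniform limit $h=\lim h_{z_j}$, where $z_j$ tends to a point of $\partial\Omega$. Its \emph{horospheres} and its \emph{core} are
\[
E_\tau(h)=\{x\in\Omega\mid h(x)\le-\tau\},\qquad K(h)=\bigcap_{\tau>0}\overline{E_\tau(h)}.
\]
\end{defn}

\begin{lem}\label{lem:horo}
Let $h$ be a horofunction.
\begin{enumerate}
\item[(i)] $h$ is $1$-Lipschitz, $h(o)=0$, and each $E_\tau(h)$ is convex.
\item[(ii)] There is a geodesic ray $\gamma$ with $\gamma(0)=o$ and $h(\gamma(s))=-s$. In particular, $K(h)$ is a nonempty compact convex subset of $\partial\Omega$.
\item[(iii)] For each $x\in\Omega$ there is a holomorphic $F\colon\Omega\to\HH$ such that $\im F\ge e^{-h}$ on $\Omega$, with equality at $x$.
\end{enumerate}
Moreover, for every almost geodesic ray $\sigma$ there are a horofunction $h$ and a constant $C\ge0$ with $h(\sigma(s))\le C-s$ for all $s$.
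\end{lem}
\begin{proof}
Let $h=\lim h_{z_j}$. Convexity in (i) follows from \eqref{eq:convex}. For (ii), take a limit of geodesics from $o$ to $z_j$. For (iii), Theorem \ref{thm:known}(ii) gives $F_j\colon\Omega\to\HH$ with $F_j(x)=i$ and $F_j(z_j)=ie^{k(x,z_j)}$. By \eqref{eq:kH},
\[
k(w,z_j)\ge k(x,z_j)-\log\im F_j(w),\qquad w\in\Omega.
\]
A subsequence of $F_j$ converges to some $F_0\colon\Omega\to\HH$, and $F=e^{-h(x)}F_0$ is as required. For the last claim, let $h$ be a limit of $h_{\sigma(s_j)}$ with $s_j\to\infty$, and note that $h_{\sigma(s_j)}(\sigma(s))\le(s_j-s)-(s_j-C)$ when $s\le s_j$.
\end{proof}

The next lemma is the known form of Wolff's theorem for convex domains \cite{Abate88,Bud,AR}. We include its short proof.

\begin{lem}\label{lem:wolff}
Let $f\colon\Omega\to\Omega$ be holomorphic without fixed points. Then $h\circ f\le h$ for some horofunction $h$. If $\Omega$ has simple boundary, then $|f^n(x)-f^n(x')|\to0$ for all $x,x'\in\Omega$, and all limit points of all orbits lie in $K(h)$.
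\end{lem}
\begin{proof}
For $0<t<1$ the map $f_t=tf+(1-t)o$ sends $\Omega$ into a compact convex subset of $\Omega$, so it has a fixed point $w_t$. Since $f$ has no fixed points, $w_t\to\partial\Omega$ as $t\to1$. We have $h_{w_t}\circ f_t\le h_{w_t}$, and passing to the limit along a suitable sequence $t_j\to1$ gives $h$.

The second claim follows from Theorem \ref{thm:known}(iv) and Lemma \ref{lem:simple}. It implies that each limit point of an orbit is also a limit point of the orbit of $\gamma(\tau)$, which stays in $E_\tau(h)$.
\end{proof}

We now combine parts (i) and (iii) of Lemma \ref{lem:horo}. The result says that a horosphere that contains a real segment also extends, with a bounded loss, in the imaginary direction.

\begin{lem}\label{lem:triangle}
There is an absolute constant $C_0$ with the following property. If $h$ is a horofunction, $b\pm w\in\overline{E_\tau(h)}$, and $b+iw\in\Omega$, then
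\[
h\bigl(b+\tfrac i2w\bigr)\le-\tau+C_0.
\]
\end{lem}
\begin{proof}
The point $b+\frac i2w$ lies in $\Omega$, so by approximation we may assume that $b\pm w\in E_\tau(h)$. Let $\Delta\subset\C$ be the closed triangle with vertices $-1$, $1$, and $i$. Then $b+\lambda w\in\Omega$ for $\lambda\in\Delta$. Choose $F$ as in Lemma \ref{lem:horo}(iii), with equality at $b+\frac i2w$. The function $U(\lambda)=\im F(b+\lambda w)$ is positive and harmonic near $\Delta$. Since $E_\tau(h)$ is convex, $U\ge e^\tau$ on $[-1,1]$. Hence
\[
e^{-h(b+\frac i2w)}=U(i/2)\ge\omega_0e^\tau,
\]
where $\omega_0$ is the harmonic measure of $[-1,1]$ in $\Delta$ at $i/2$.
\end{proof}

\begin{prop}\label{prop:span}
For every horofunction $h$, the complex affine span of $K(h)$ does not meet $\Omega$.
\end{prop}
\begin{proof}
Let $m$ be a relative interior point of $K(h)$, and let $P$ be the real linear span of $K(h)-m$. Suppose that $m+a+ia'\in\Omega$ with $a,a'\in P$. For small $t>0$ we have $m\pm ta'\in K(h)$ and
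\[
m+ita'=(1-t)\Bigl(m-\frac t{1-t}\,a\Bigr)+t(m+a+ia')\in\Omega.
\]
Lemma \ref{lem:triangle} gives $h(m+\frac i2ta')\le-\tau+C_0$ for every $\tau$, which is absurd.
\end{proof}

Cores also detect visibility. The splitting of a geodesic in the next proof is modeled on arguments in \cite{Zimmer,BNT}.

\begin{prop}\label{prop:visible}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\Omega$ is visible.
\item[(ii)] $K(h)$ is a single point for every horofunction $h$.
\item[(iii)] For every $\eta>0$ there is $\tau$ such that $k(x,z)\ge k(o,z)-\tau$ whenever $|x-z|\ge\eta$.
\end{enumerate}
\end{prop}
\begin{proof}
Assume (i), and let $h=\lim h_{z_j}$ with $z_j\to p$. If $|x-p|>\eta$, then for large $j$ a geodesic from $x$ to $z_j$ meets a compact set $M$ that depends only on $\eta$. Therefore $h(x)\ge-\max_Mk(o,\cdot)$, and $K(h)=\{p\}$.

Suppose that (iii) fails. Then there are $z_j\to p$ and $x_j\to q\ne p$ with
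\[
-k(o,z_j)=h_{z_j}(z_j)\le h_{z_j}(x_j)\to-\infty.
\]
We may assume that $h_{z_j}$ converges to a horofunction $h$. For $w\in E_\tau(h)$ and $0<t<1$, inequality \eqref{eq:convex} gives
\[
h(tw+(1-t)q)=\lim_jh_{z_j}(tw+(1-t)x_j)\le h(w)\le-\tau.
\]
Letting $t\to0$, we get $q\in K(h)$. The same argument with $z_j$ in place of $x_j$ gives $p\in K(h)$, so (ii) fails.

Assume (iii). On a geodesic from $x$ to $x'$ with $|x-x'|\ge3\eta$, choose consecutive points $y,y'$ so that $|x-y|$, $|y-y'|$, and $|y'-x'|$ are at least $\eta$. Then
\begin{align*}
k(o,x)+k(o,x')&\ge k(x,y)+k(y,y')+k(y',x')\\
&\ge k(o,x)+k(o,y)+k(o,x')-3\tau.
\end{align*}
Thus $k(o,y)\le3\tau$, and (i) holds.
\end{proof}

\section{Denjoy--Wolff theorems without smoothness}\label{sec:dw}

\begin{thm}\label{thm:strict}
Let $\Omega\subset\C^d$ be a bounded convex domain that is strictly $\C$-linearly convex. Then $\Omega$ has the Denjoy--Wolff property and is visible.
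\end{thm}
\begin{proof}
By Proposition \ref{prop:span}, two distinct points of a core would span a critical line. So every core is a single point, and $\Omega$ is visible by Proposition \ref{prop:visible}. The boundary is simple, so by Lemma \ref{lem:wolff} all orbits of a map without fixed points converge to the same boundary point. Montel's theorem makes the convergence locally uniform.
\end{proof}

\begin{rem}
In the setting of Theorem \ref{thm:strict}, every complex geodesic $\varphi\colon\D\to\Omega$ extends continuously to $\overline\D$. Indeed, if $\zeta_j$ and $\zeta_j'$ tend to the same point of $\partial\D$, then the geodesics between them leave every compact set, and visibility forces $|\varphi(\zeta_j)-\varphi(\zeta_j')|\to0$.
\end{rem}

\subsection{Domains in $\C^2$}

Condition \eqref{eq:dini} does not force the cores to be points, so we need a different argument. Throughout this subsection $d=2$, and $h$ is a horofunction whose core is not a point. By Proposition \ref{prop:span}, $K(h)$ lies in a critical line $L$. Choose complex affine coordinates $(u,v)$ such that
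\[
L=\{u=0\},\qquad o=(1,0),\qquad\pm e\in K(h),\ \text{where }e=(0,1).
\]
This changes Euclidean distances only by a bounded factor.

\begin{lem}\label{lem:thin}
There is a constant $C_1$ such that $|u|\le C_1\exp(-\tau/A)$ on $E_\tau(h)$, for every $\tau\in\R$.
\end{lem}
\begin{proof}
Let $M\ge1$ bound $|u|$ and $|v|$ on $\Omega$, and let $x=(u,v)\in E_\tau(h)$. Then $u\ne0$, and $\overline{E_\tau(h)}$ contains the triangle
\[
T=\{c_1e+c_2x\mid c_1\in\R,\ c_2\ge0,\ |c_1|+c_2\le1\}.
\]
We have $o=\alpha e+\beta x$, where $\alpha=-v/u$ and $\beta=1/u$. Put $t=|u|/(16M)$, so that $t$, $t|\alpha|$, and $t|\beta|$ are at most $1/16$. Set
\[
b=\tfrac{1-t}2x+t\bigl((\re\alpha)e+(\re\beta)x\bigr),\qquad w=t\bigl((\im\alpha)e+(\im\beta)x\bigr).
\]
The points $b\pm w$ have $|c_1|\le\frac18$ and $|c_2-\frac{1-t}2|\le\frac18$, so they lie in $T$. Moreover, $b+iw=(1-t)\frac x2+to\in\Omega$. The point $z=b+\frac i2w$ is the midpoint of $b$ and $b+iw$, so $z=(1-\frac t2)q+\frac t2o$ for some $q\in\clO$. Lemmas \ref{lem:elementary}(i) and \ref{lem:triangle} now give
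\[
-A\log(2/t)\le-k(o,z)\le h(z)\le-\tau+C_0.
\]
Hence $|u|\le32M\exp((C_0-\tau)/A)$.
\end{proof}

\begin{lem}\label{lem:length}
Assume \eqref{eq:dini}. There is a function $\omega$ on $[0,\infty)$, tending to $0$ at infinity, such that
\[
|\sigma(s_1)-\sigma(s_0)|\le\omega(s_0)
\]
whenever $0\le s_0\le s_1$ and $\sigma\colon[s_0,s_1]\to\Omega$ is a $1$-Lipschitz path with $h(\sigma(s))\le-s$ for all $s$.
\end{lem}
\begin{proof}
Let $W(\eps)=\sup\{|\im v|\mid(u,v)\in\clO,\ |u|\le\eps\}$, a bounded nondecreasing function. We first show that $\int_0^1W(\eps)\,d\eps/\eps<\infty$.

Choose $\rho>0$ such that $(1+u',0)\in\Omega$ for $|u'|\le\rho$. Let $\eps\le\rho/2$ and $t=\eps/\rho$. If $(u,v)\in\clO$ and $|u|\le\eps$, then
\[
(t,(1-t)v)=(1-t)(u,v)+t\bigl(1-\tfrac{1-t}tu,0\bigr)\in\Omega.
\]
This also applies to $\pm e$. So the slice $\Omega\cap\{u=t\}$ contains the triangle with vertices $\pm(1-t)$ and $(1-t)v$. The perimeter of this triangle is bounded, so its inradius is at least a constant multiple of $|\im v|$. Therefore $W(\eps)\le Cr_L(\eps/\rho)$, and the integral is finite.

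Let $x\in E_\tau(h)$ and $0<k(x,x')\le1$, and take a complex geodesic $\varphi$ through $x'$ with $\varphi(i)=x$. It maps the hyperbolic disc of radius $2$ about $i$ into $E_{\tau-2}(h)$. By Lemma \ref{lem:thin}, on this disc
\[
|u\circ\varphi|\le\eps_\tau:=C_1\exp((2-\tau)/A),\qquad|\im(v\circ\varphi)|\le W(\eps_\tau).
\]
The interior gradient estimate for harmonic functions then bounds the derivatives of $u\circ\varphi$ and $v\circ\varphi$ on the disc of radius $1$, and we obtain
\[
|x-x'|\le R(\tau):=C\bigl(\eps_\tau+W(\eps_\tau)\bigr).
\]
The function $R$ is nonincreasing and integrable on $[0,\infty)$. We can therefore take $\omega(s)=\sum_{n\ge0}R(s+n)$.
\end{proof}

\begin{thm}\label{thm:sufficient}
Let $\Omega\subset\C^2$ be a bounded convex domain that satisfies \eqref{eq:dini}. Then every almost geodesic ray converges, and $\Omega$ has the Denjoy--Wolff property.
\end{thm}
\begin{proof}
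Let $\sigma$ be an almost geodesic ray, and take $h$ and $C$ from Lemma \ref{lem:horo}. The limit points of $\sigma$ lie in $K(h)$. If $K(h)$ is not a point, then Lemma \ref{lem:length} applies to $s\mapsto\sigma(s+C)$. In both cases $\sigma$ converges.

The boundary is simple, because a disc of radius $r$ in $L\cap\partial\Omega$ would give $r_L(\eps)\ge(1-\eps)r$. Let $f$ be a holomorphic self-map without fixed points, and let $h$ be as in Lemma \ref{lem:wolff}. If $K(h)$ is a point, we are done. Otherwise, $K(h)$ is a convex subset of a critical line that contains no disc. Thus it is a segment.

Let $\cE$ be the set of all $1$-Lipschitz paths $\sigma\colon[0,\infty)\to\Omega$ with $h(\sigma(s))\le-s$ for all $s$. It contains the ray $\gamma$ of Lemma \ref{lem:horo}(ii), it is convex by \eqref{eq:convex}, and it is invariant under $\sigma\mapsto f\circ\sigma$. By Lemma \ref{lem:length}, each $\sigma\in\cE$ has a limit $\xi(\sigma)\in K(h)$, and
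\begin{equation}\label{eq:tail}
|\sigma(s)-\xi(\sigma)|\le\omega(s).
\end{equation}
The map $\xi$ is affine, so $J=\xi(\cE)$ is a subinterval of $K(h)$. Since \eqref{eq:tail} is uniform on $\cE$, for all $\sigma,\sigma'\in\cE$ the function
\begin{equation}\label{eq:cont}
t\longmapsto\xi\bigl(f\circ((1-t)\sigma+t\sigma')\bigr)
\end{equation}
is a uniform limit of continuous functions. Hence it is continuous on $[0,1]$.

We claim that $\xi(f\circ\sigma)$ depends only on $q=\xi(\sigma)$. Fix $0<t\le1$ and put $\sigma_t=(1-t)\sigma+t\gamma$. For $s_0\le s_1$, Lemma \ref{lem:length} applies to the path
\[
s\longmapsto f\bigl((1-t)\sigma(s_1)+t\gamma(s)\bigr),\qquad s_0\le s\le s_1,
\]
which ends at $f(\sigma_t(s_1))$. Since $(1-t)q+t\gamma(s_0)\in\Omega$, we can let $s_1\to\infty$ and get
\[
\bigl|\xi(f\circ\sigma_t)-f\bigl((1-t)q+t\gamma(s_0)\bigr)\bigr|\le\omega(s_0).
\]
Letting $s_0\to\infty$, we see that $\xi(f\circ\sigma_t)$ depends only on $q$ and $t$. The claim now follows from the continuity of \eqref{eq:cont} at $t=0$.

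Consequently, $\hat f(\xi(\sigma))=\xi(f\circ\sigma)$ defines a map $\hat f\colon J\to J$. By \eqref{eq:cont}, it is continuous on each compact subinterval of $J$, and hence on $J$. Identify $J$ with a bounded real interval. Either $\hat f$ has a fixed point, or $\hat f(q)-q$ has constant sign and all orbits of $\hat f$ are monotone. In both cases there is $\sigma\in\cE$ such that $\xi(f^n\circ\sigma)$ converges to a point $p\in K(h)$. For $x\in\Omega$ and $s\ge0$, Lemma \ref{lem:wolff} and \eqref{eq:tail} give
\[
\limsup_{n\to\infty}|f^n(x)-p|=\limsup_{n\to\infty}|f^n(\sigma(s))-p|\le\omega(s).
\]
Thus $f^n\to p$ pointwise, and locally uniformly by Montel's theorem.
\end{proof}

\section{Oscillating discs}\label{sec:discs}

We return to arbitrary $d$ and prove that \eqref{eq:dini} is necessary. The plan is to perturb a complex geodesic so that it moves slowly back and forth along a boundary segment. Some care is needed at corners, where the slices may have room on only one side of the segment.

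\begin{lem}\label{lem:V}
Let $a\colon(0,\frac12]\to(0,\frac\pi4]$ be concave and nondecreasing, with $\int_0^{1/2}a(\eps)\,d\eps/\eps=\infty$. Put
\[
Q_\eps=\bigl\{\lambda\in\C\ \big|\ |\re\lambda|\le\tfrac14,\ 0\le\im\lambda\le\tfrac12a(\eps)\bigr\},\qquad\theta(\zeta)=\frac{\im(\zeta+i)}{5|\zeta+i|^2}.
\]
There is a holomorphic function $V$ on $\HH$ such that $V(\zeta)\in Q_{\theta(\zeta)}$ for all $\zeta$, and $V(iy)$ has no limit as $y\to\infty$.
\end{lem}
\begin{proof}
For real $t$ we have $\theta(t)=\frac1{5(1+t^2)}$, so $\int_1^\infty a(\theta(t))\,dt/t=\infty$. Given an increasing sequence $t_n\to\infty$ with $t_0=1$, let $\phi(t)=a(\theta(t))$ if $(-1)^nt\in[t_n,t_{n+1})$ for some $n$, and let $\phi(t)=0$ otherwise. Choose the $t_n$ inductively so that $I(y)=\int_{|t|<y}\phi(t)\,dt/t$ is unbounded both above and below. Set
\[
N(\zeta)=\frac1\pi\int_\R\Bigl(\frac1{t-\zeta}-\frac t{1+t^2}\Bigr)\phi(t)\,dt.
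\]
Splitting the integral at $|t|=y$ and using the boundedness of $\phi$, we get $\re N(iy)=-I(y)/\pi+O(1)$ as $y\to\infty$.

The function $\im N$ is the Poisson integral of $\phi$. The function $\theta$ is bounded and harmonic, so it is the Poisson integral of its boundary values. By Jensen's inequality, $0\le\im N(\zeta)\le a(\theta(\zeta))\le\pi/4$. The identity
\[
\tanh(\alpha+i\beta)=\frac{\sinh2\alpha+i\sin2\beta}{\cosh2\alpha+\cos2\beta}
\]
shows that $V=\frac14\tanh N$ satisfies $|\re V|\le\frac14$ and $0\le\im V\le\frac12\im N$. Finally, both $\frac14$ and $-\frac14$ are limit points of $V(iy)$.
\end{proof}

\begin{prop}\label{prop:disc}
If \eqref{eq:dini} fails, then there is a holomorphic map $\Psi\colon\HH\to\Omega$ such that $s\mapsto\Psi(i\exp s)$ is an almost geodesic ray that does not converge.
\end{prop}
\begin{proof}
Let $L$ be a critical line for which the integral diverges. After a translation, $L=\C e$ with $\pm e\in\partial\Omega$. For $0<\eps\le\frac12$, the sets
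\[
S_\eps=\{\lambda\in\C\mid\eps o+\lambda e\in\clO\}
\]
are convex and uniformly bounded, and they contain $[-\frac12,\frac12]$. Let $a_\pm(\eps)=\max\{s\ge0\mid\pm is\in S_\eps\}$. These functions are positive, bounded, and concave. The set $S_\eps$ contains a point with $|\im\lambda|\ge r_L(\eps)/|e|$. Combining it with a point of $[-\frac12,\frac12]$, we get $a_++a_-\ge c\,r_L$ for some $c>0$. Replacing $e$ by $-e$ if necessary, we may assume that $\int_0^{1/2}a_+(\eps)\,d\eps/\eps=\infty$. Then
\[
a(\eps)=\min\{a_+(\eps),a_+(\tfrac12),\tfrac\pi4\}
\]
satisfies the hypotheses of Lemma \ref{lem:V}, and $Q_\eps\subset S_\eps$. Let $V$ be given by that lemma.

For a holomorphic $\varphi\colon\HH\to\Omega$ with $\varphi(i)=o$, define
\[
\varphi^\sharp(\zeta)=\tfrac12\varphi(\zeta+i)+\tfrac12V(\zeta)e.
\]
We check that $\varphi^\sharp(\HH)\subset\Omega$. Fix $\zeta$ and write $\theta=\theta(\zeta)$. Since $|\zeta+i|\ge1$, formula \eqref{eq:kH} gives $\exp(-k_\HH(i,\zeta+i))\ge\frac54\theta$. By Lemma \ref{lem:elementary}(iii), $\varphi(\zeta+i)=(1-\theta)z'+\theta o$ with $z'\in\Omega$. Since $0$ and $\theta o+V(\zeta)e$ lie in $\clO$,
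\[
\varphi^\sharp(\zeta)=\tfrac{1-\theta}2z'+\tfrac12\bigl(\theta o+V(\zeta)e\bigr)+\tfrac\theta2\cdot0\in\Omega.
\]

Next we choose $\varphi$. For $n\ge3$ put
\[
z_n=\tfrac1no+\tfrac i4a(\tfrac1n)e\in\Omega,\qquad y_n=\exp k(o,z_n).
\]
By the Hahn--Banach theorem, some real linear function is positive on $\Omega$ and vanishes on $L$. Lemma \ref{lem:elementary}(ii) then gives $y_n\ge n$. Let $\varphi_n$ be a complex geodesic with $\varphi_n(i)=o$ and $\varphi_n(iy_n)=z_n$. At $\zeta_n=i(y_n-1)$ we have $\theta(\zeta_n)\le1/n$, so $V(\zeta_n)\in Q_{1/n}$. Put $p_n=\varphi_n^\sharp(\zeta_n)$ and
\[
q_n=2z_n-p_n=\tfrac3{2n}o+\Bigl(\tfrac{3i}8a(\tfrac1n)-\tfrac12V(\zeta_n)\Bigr)e.
\]
The coefficient of $e$ lies in $Q_{1/n}\subset Q_{3/(2n)}$, so $q_n\in\clO$. Thus $x\mapsto\frac12(x+q_n)$ is a holomorphic self-map of $\Omega$ that sends $p_n$ to $z_n$. By Lemma \ref{lem:elementary}(i), it moves $o$ by at most $A\log2$. Hence $k(o,p_n)\ge\log y_n-A\log2$. For $0<y\le y_n-1$ it follows that
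\[
k(o,\varphi_n^\sharp(iy))\ge k(o,p_n)-\log\frac{y_n-1}y\ge\log y-A\log2.
\]

A subsequence of $\varphi_n$ converges to a map $\varphi\colon\HH\to\Omega$. For $y\ge1$ we have
\[
k(o,\varphi(iy))=\log y,\qquad k(o,\varphi^\sharp(iy))\ge\log y-A\log2.
\]
The difference $2\varphi^\sharp(iy)-\varphi(iy+i)=V(iy)e$ has no limit. So at least one of $\varphi$ and $\varphi^\sharp$ can serve as $\Psi$.
\end{proof}

To pass from a disc to a self-map, we adapt the construction with a left inverse described in \cite[Section 4]{BO-survey}.

\begin{thm}\label{thm:necessary}
If a bounded convex domain $\Omega\subset\C^d$ has the Denjoy--Wolff property, then it satisfies \eqref{eq:dini}.
\end{thm}
\begin{proof}
Suppose that \eqref{eq:dini} fails, and take $\Psi$ from Proposition \ref{prop:disc}. By Lemma \ref{lem:horo}, there are $c>0$ and a holomorphic $F\colon\Omega\to\HH$ with $\im F(\Psi(iy))\ge cy$ for $y\ge1$. The Nevanlinna representation of $F\circ\Psi$ then gives $\im F(\Psi(\zeta))\ge c\im\zeta$ on $\HH$. After multiplying $F$ by $2/c$, the map $g=F\circ\Psi$ satisfies $\im g(\zeta)\ge2\im\zeta$.

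Let $f=\Psi\circ F$. Since $F\circ f=g\circ F$, the map $f$ has no fixed points. So $f^n$ converges locally uniformly to a constant $p$. As $f^n\circ\Psi=\Psi\circ g^n$, the map $\Psi$ tends to $p$ along the curve obtained by concatenating the arcs $g^n([i,g(i)])$. This curve tends to $\infty$. By Lindel\"of's theorem \cite[Theorem 8.4.1]{Rudin}, a bounded holomorphic function that has a limit along such a curve has the same limit along the imaginary axis. Applying this to the coordinates of $\Psi$ gives a contradiction.
\end{proof}

Theorem \ref{thm:sufficient}, Proposition \ref{prop:disc}, and Theorem \ref{thm:necessary} together prove the following.

\begin{thm}\label{thm:main}
For a bounded convex domain $\Omega\subset\C^2$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\Omega$ has the Denjoy--Wolff property.
\item[(ii)] Every almost geodesic ray in $\Omega$ converges.
\item[(iii)] $\int_0^1r_L(\eps)\,d\eps/\eps<\infty$ for every critical line $L$.
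\end{enumerate}
\end{thm}

In particular, (iii) does not depend on the base point.

\begin{question}
Are (i) and (ii) equivalent for bounded convex domains in $\C^d$ with $d\ge3$?
\end{question}

\section{Application to visibility}\label{sec:examples}

In this section the coordinates in $\C^2$ are $(u,v)$, with $v=x+iy$. Let $G$ be the smooth convex function on $\R$ that vanishes on $(-\infty,0]$ and has $G''(t)=\exp(-t-1/\sqrt t)$ for $t>0$. Then $0\le G'\le1$ and $G(t)\to\infty$ as $t\to\infty$. For small $t>0$,
\begin{equation}\label{eq:G}
G(t)\ge\frac{t^2}8\min_{[t/2,t]}G''\ge\exp(-2/\sqrt t).
\end{equation}
Put $\lambda(u)=|u-1|^2$ and $\mu(u)=\exp(-\lambda(u)^{-2})$, with $\mu(1)=0$. For $\eta>0$ define the smooth function
\[
\varrho=|u|^2+\tfrac18G(y-\lambda(u))+\tfrac18G(-y-\lambda(u))+\eta\,\mu(u)^2y^2+G(x-1)+G(-x-1).
\]

\begin{thm}\label{thm:example}
For small $\eta>0$, the set $\Omega=\{\varrho<1\}$ is a bounded convex domain with $C^\infty$ boundary. It has the Denjoy--Wolff property, its boundary is simple, and all of its geodesic rays converge. It is not visible.
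\end{thm}
\begin{proof}
The set $\{\varrho\le1\}$ lies in an open Euclidean ball $B$ that does not depend on $\eta$. We estimate the real Hessian of $\varrho$ on $B$ in the direction $(U,X+iY)$. The first term contributes $2|U|^2$. Since $G''\ge0$ and $G'\le1$, the second and the third contribute at least $-\frac14|U|^2$ each. The last two terms are convex. The Hessian of $\mu^2y^2$ is
\[
2\mu^2Y^2+8\mu y\,d\mu(U)\,Y+y^2\,d^2(\mu^2)(U,U)\ge-C|U|^2,
\]
because $|8\mu y\,d\mu(U)\,Y|\le\mu^2Y^2+16y^2d\mu(U)^2$. Fix $\eta\le\min\{1,1/(2C)\}$. Then the Hessian of $\varrho$ is at least $|U|^2$ on $B$. Since $\varrho(0)=0$, the domain $\Omega$ is convex and smoothly bounded. We take $o=0$.

By the Hessian bound, $u$ is constant on every segment in $\partial\Omega$. Since $\varrho\ge|u|^2$, with equality when $v=0$, every critical line has the form $L=\{u=u_0\}$ with $|u_0|=1$. On the slice $\Omega\cap\{u=(1-\eps)u_0\}$ we have
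\[
\eta\,\mu(u)^2y^2\le2\eps,\qquad G(|y|-\lambda(u))\le16\eps.
\]
If $u_0\ne1$, the first inequality gives $r_L(\eps)=O(\sqrt\eps)$ as $\eps\to0$. If $u_0=1$, then $\lambda(u)=\eps^2$, and the second inequality together with \eqref{eq:G} gives $r_L(\eps)=O((\log\eps)^{-2})$. Thus \eqref{eq:dini} holds. So the boundary is simple, and Theorem \ref{thm:main} gives the Denjoy--Wolff property and the convergence of rays.

It remains to disprove visibility. Let $u_0\neq1$ tend to $1$ along the unit circle, and put
\[
t=\lambda(u_0),\qquad\eps=\exp\bigl(-1/(2t^2)\bigr),\qquad u=(1-\eps)u_0.
\]
For small $t$ we have $t/2\le\lambda(u)\le2t$, and so $\mu(u)^2\le\eps$. If $|x|\le1$ and $|y|\le t/2$, then
\[
\varrho(u,v)\le(1-\eps)^2+\eps t^2/4<1.
\]
By Theorem \ref{thm:known}(iii), the points $z_\pm=(u,\pm\frac12)$ therefore satisfy $k(z_-,z_+)\le4/t$. Lemma \ref{lem:elementary}(ii), applied to $\ell=1-\re(\overline{u_0}u)$, gives $k(o,z_\pm)\ge1/(2t^2)$. Hence every geodesic from $z_-$ to $z_+$ stays at distance at least $1/(2t^2)-4/t$ from $o$. This bound tends to infinity, while $|z_+-z_-|=1$.
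\end{proof}

By Proposition \ref{prop:visible}, this domain has a horofunction whose core is not a point. All horospheres of that horofunction touch the boundary along a segment. So both conjectures of Bracci and \"Okten stated in the introduction are false.

Finally, we compare Theorem \ref{thm:strict} with the definition in \cite{AR}. There a domain is called strictly $\C$-linearly convex if, for each $p\in\partial\Omega$, the intersection of $\clO$ with \emph{all} complex supporting hyperplanes at $p$ is $\{p\}$. Without smoothness, this condition does not imply the Denjoy--Wolff property.

\begin{example}\label{ex:corner}
Let $H$ be the smooth convex function that vanishes on $(-\infty,0]$ and has $H''(t)=\exp(-1/t)$ for $t>0$. Then $H(t)\le\exp(-1/t)$ on $(0,1]$. Put
\[
\varrho_1=|u|^2-y,\qquad\varrho_2=|u|^2-\im u+H(y)+G(x-1)+G(-x-1).
\]
The set $\Omega=\{\varrho_1<0,\ \varrho_2<0\}$ is bounded and convex. For small $\eps>0$, its slice $\{u=i\eps\}$ contains the rectangle
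\[
|x|<1,\qquad\eps^2<y<1/\log(2/\eps).
\]
So $L=\{u=0\}$ is a critical line. If we take $o$ in one of these slices, then $r_L(\eps)\ge c/\log(1/\eps)$ for small $\eps$. By Theorem \ref{thm:necessary}, the Denjoy--Wolff property fails.

On the other hand, let $p\in\partial\Omega$. Either $\varrho_1(p)=0$, or $\varrho_2(p)=0$ and $y>0$ at $p$. In both cases the corresponding $\varrho_j$ has $\partial\varrho_j/\partial v\ne0$ at $p$. The complex tangent line to $\{\varrho_j=0\}$ at $p$ is therefore a graph over the $u$-axis. Since $\varrho_j-|u|^2$ is convex, we have $\varrho_j\ge|u-u(p)|^2$ on this line. Thus it is a complex supporting line that meets $\clO$ only at $p$.
\end{example}

\end{document}
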